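\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Poisson brackets and Poisson pencils of\\ deformed Whitham systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We prove that the Whitham modulation equations of an evolutionary system, taken with all their dispersive corrections, retain every local Hamiltonian structure of the system. This solves the Hamiltonian and bi-Hamiltonian part of Dubrovin's problem on deformations of Whitham systems, for regular families of waves. Regularity is a condition on the linearized equation alone, and integrability is not assumed.

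More precisely, we construct a linear averaging map on local multivectors which preserves the Schouten bracket whenever one of its two arguments is invariant under the flow. Poisson brackets, Poisson pencils, Lenard--Magri chains and exactness therefore pass to the modulation equations {\em to all orders in} $\eps$. The leading term of the averaged bracket is the Dubrovin--Novikov bracket. As an application, the full modulation equations of the generalized KdV equation are brought to a canonical Hamiltonian form.

\section{Introduction}

Since the work of Whitham \cite{W}, slow modulations of the periodic waves of an evolutionary system
\begin{equation}\label{pde}
u_t=K(u,u_x,\dots,u_{(r)}),\qquad u=(u^1,\dots,u^n),
\end{equation}
have been described by a system of hydrodynamic type for the parameters $U=(U^1,\dots,U^N)$ of the wave. Dubrovin and Novikov \cite{DN1,DN2} found a way to average a local Poisson bracket of \eqref{pde} into a bracket of hydrodynamic type for this system. The Jacobi identity for their bracket was proved by Maltsev \cite{M99,M12}.

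The Whitham system is only the first term of an asymptotic expansion \cite{Lu}. In response to a problem of Dubrovin, Maltsev \cite{M06a} arranged the whole expansion in the form used in the theory of Dubrovin and Zhang \cite{DZ}:
\begin{equation}\label{dw}
U_T=A(U)U_X+\sum_{d\ge2}\eps^{d-1}W_d(U,U_X,\dots,U_{(d)}),\qquad X=\eps x,\quad T=\eps t.
\end{equation}
Here $W_d$ is a differential polynomial of degree $d$, with $\deg U_{(s)}=s$. One calls \eqref{dw} the \emph{deformed Whitham system}. The Hamiltonian part of the problem asks whether the local Poisson brackets and Poisson pencils of \eqref{pde} give rise to local brackets and pencils for \eqref{dw}, deforming those of Dubrovin and Novikov.

The Lagrangian counterpart of this question was treated in \cite{M06b}. The closest result to ours is in \cite{M10}. There Maltsev obtained deformed brackets for the one-phase waves of KdV, from both the Gardner and the Magri bracket, by Dirac restriction to the submanifold of modulated waves. He also proposed this as a scheme for other equations. Dirac restriction requires inverting the bracket of the constraints, so it has to be justified for each bracket, and it is not a linear operation. We know of no general theorem, and of no proof that this procedure preserves compatibility.

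We answer the question for an arbitrary system \eqref{pde} with a regular family of waves (Definition \ref{reg}). We attach to every local multivector $Q$ a formal local multivector $\widehat Q$ in the variables $U$. The map is linear, it sends $K$ to the right hand side of \eqref{dw}, and
\begin{equation}\label{intro}
\widehat{[Q,R]}=[\widehat Q,\widehat R]\qquad\text{whenever } [K,Q]=0,
\end{equation}
where the square bracket is the Schouten bracket. Two cases are of special interest.
\begin{enumerate}
\item The system \eqref{pde} is \emph{Hamiltonian}. Then so is \eqref{dw}, with the averaged Hamiltonian. The bracket may be degenerate and of any order, and no commuting integrals are needed to construct its average.
\item The system \eqref{pde} is \emph{bi-Hamiltonian}. Then so is \eqref{dw}, and the hierarchy of \eqref{pde} is mapped to a hierarchy of commuting flows. If the original pencil is exact, so is the averaged one.
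\end{enumerate}

The idea of the proof is to modulate, together with \eqref{pde}, its adjoint linearized equation. The two equations form the cotangent covering of \eqref{pde}, and invariant multivectors generate symmetries of this covering \cite{KKV}. We show that every such symmetry is tangent to the modulated waves. In this way the dynamics selects a single normal bundle to the submanifold of modulated waves, which serves all invariant brackets at once. The finite dimensional model is the notion of Dirac submanifold of Xu \cite{X}. Passing structures to a formal slow manifold is a familiar principle; see \cite{BK,Mac}.

In Section \ref{s2} we define regular families of waves and give a practical test of regularity for one-phase waves. In Section \ref{s3} we recall the Schouten bracket and the deformed Whitham system, and we construct the dual wave. In Section \ref{s4} we prove \eqref{intro}.

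In Section \ref{s5} we apply this identity to Poisson brackets and pencils, identify the leading term and work out two examples. Section \ref{s6} lists some remaining questions. Repeated indices are summed, and all series are formal.

\section{Regular families of waves}\label{s2}

Let $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$, with coordinates $\sigma$, and let $\av{\cdot}$ denote the mean value over $\mathbb T^m$. Consider a smooth family of $m$-phase solutions of \eqref{pde},
$$u=\Psi_0(kx+\omega(U)t+\sigma_0;U),\qquad U=(k,\mu)\in\cU\subset\mathbb R^N.$$
The parameters are the wave numbers $k^\alpha$, $\alpha=1,\dots,m$, and further quantities $\mu^j$, $j=m+1,\dots,N$. The indices $a,b$ run from $1$ to $N$. For a function $f(u,u_x,\dots)$ we write $f|_0$ for its value at $u_{(s)}=(k\cdot\p_\sigma)^s\Psi_0$, and we put $\av f_0=\av{f|_0}$. Thus
\begin{equation}\label{wave}
\omega\cdot\p_\sigma\Psi_0=K|_0.
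\end{equation}

Let $K'=\sum_s(\p K/\p u_{(s)})\,\p_x^s$ be the linearization of $K$, and $K'^*$ its formal adjoint. On the space $\mathcal C$ of smooth maps $\mathbb T^m\times\cU\to\mathbb R^n$ consider the operator
$$L=\sum_s\frac{\p K}{\p u_{(s)}}\Big|_0(k\cdot\p_\sigma)^s-\omega\cdot\p_\sigma$$
and its adjoint $L^*$ for the pairing $\av{f\cdot g}$. Set
$$e_\alpha=\frac{\p\Psi_0}{\p\sigma^\alpha},\qquad e_j=\frac{\p\Psi_0}{\p\mu^j}.$$
Differentiating \eqref{wave} at fixed $k$ gives
\begin{equation}\label{Le}
Le_a=J^b_ae_b,\qquad J^\alpha_j=\frac{\p\omega^\alpha}{\p\mu^j},
\end{equation}
all other entries of $J$ being zero. In particular $J^2=0$.

\begin{definition}\label{reg}
The family is \emph{regular} if there are $\chi^1,\dots,\chi^N\in\mathcal C$ with $\av{\chi^a\cdot e_b}=\delta^a_b$ such that $L$ maps $F$ bijectively onto $F$ and $L^*$ maps $F^*$ bijectively onto $F^*$, where
$$F=\{f\in\mathcal C:\av{\chi^a\cdot f}=0\ \ \forall a\},\qquad F^*=\{f\in\mathcal C:\av{e_a\cdot f}=0\ \ \forall a\}.$$
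\end{definition}

Let $E$ and $E^*$ be the spans over $C^\infty(\cU)$ of the $e_a$ and of the $\chi^a$. For a regular family, $\mathcal C=E\oplus F=E^*\oplus F^*$. Moreover
\begin{equation}\label{Lchi}
L^*\chi^b=J^b_a\chi^a,
\end{equation}
because the difference of the two sides is orthogonal to both $E$ and $F$.

Let $H=\int h\,dx$ be conserved by \eqref{pde}. The variational derivative of the identity $\int K\cdot\frac{\delta H}{\delta u}\,dx=0$ says that $\frac{\delta H}{\delta u}$ solves the adjoint linearized equation. Evaluating on the waves we find
\begin{equation}\label{cosym}
L^*g=0,\qquad g=\frac{\delta H}{\delta u}\Big|_0.
\end{equation}
For a regular family it follows that $g\in E^*$.

In the one-phase case, regularity reduces to a standard spectral condition (compare \cite{BJ,M12}).

\begin{proposition}\label{test}
Let $m=1$, $k\neq0$ and $r\ge2$. Assume that $\p K/\p u_{(r)}$ is invertible along the waves and that, for each $U$, the $e_a$ span a space $E(U)$ of dimension $N$.
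\begin{enumerate}
\item If $\bigcup_l\ker L^l=E(U)$ in $C^\infty(\mathbb T^1,\mathbb R^n)$ for each $U$, the family is regular.
\item This is the case if, for each $U$, we have $\ker L\subset E(U)$ and $\p\omega/\p\mu\ne0$, and there are $N-1$ conserved densities $h^i$ with $\det(\p\av{h^i}_0/\p\mu^j)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The operator $L$ is elliptic on the circle, so it is Fredholm of index zero. By assumption and \eqref{Le}, $\ker L^l=E(U)$ for all $l\ge2$. Hence $C^\infty(\mathbb T^1,\mathbb R^n)=E(U)\oplus\operatorname{Im}L^2$, and $L$ is bijective on the second summand.

The annihilator $\ker (L^*)^2$ of $\operatorname{Im}L^2$ has constant dimension $N$, so it depends smoothly on $U$. Let $\chi^a$ be its basis dual to the $e_a$, and put $\Pi f=e_a\av{\chi^a\cdot f}$. Since $J$ is nilpotent, $L+\Pi$ is a smooth family of isomorphisms $H^{s+r}\to H^s$ of Sobolev spaces, for every $s$. The same holds for its adjoint. Their inverses are smooth in $U$, and they invert $L$ on $F$ and $L^*$ on $F^*$.

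2. Let $g^i$ correspond to $h^i$ as in \eqref{cosym}. Then $\av{g^i\cdot e_1}=0$ and $\av{g^i\cdot e_j}=\p\av{h^i}_0/\p\mu^j$. Suppose $Lf\in E(U)$. Being orthogonal to all the $g^i$, the vector $Lf$ is a multiple of $e_1$. Since $\p\omega/\p\mu\ne0$, it lies in $L(E(U))$. Thus $f\in E(U)+\ker L=E(U)$. By induction $\ker L^l\subset E(U)$ for all $l$.
\end{proof}

For $m\ge2$, resonances usually prevent regularity on an open set $\cU$. However, the proofs of Section \ref{s3}, of Section \ref{s4} and of Theorems \ref{summary} and \ref{DN} remain valid if smooth functions of $U$ are replaced by Taylor series at one point $U_0$. It is then enough that Definition \ref{reg} holds at $U_0$. Indeed, the Taylor coefficients of the $\chi^a$ are obtained recursively from $\av{\chi^a\cdot e_b}=\delta^a_b$ and \eqref{Lchi}, by inverting $L^*-J$ on $(F^*)^N$ at $U_0$. This is possible because $J^2=0$. Bijectivity on $F$ and $F^*$ then follows order by order in $U-U_0$.

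From now on the family is assumed to be regular.

\section{Deformed Whitham systems and the dual wave}\label{s3}

We use the description of local multivectors by odd variables \cite{G,LZ}. Let $\cA$ be the algebra of functions that are smooth in finitely many $u_{(s)}$, near the jets of the waves, and polynomial in odd variables $\theta_{i,(s)}$. Let $\p$ be the total $x$-derivative. A \emph{local $q$-vector} is the class $Q=\int f$ in $\cA/\p\cA$ of an element $f$ of degree $q$ in $\theta$. It defines a derivation $D_Q$ commuting with $\p$, and the Schouten bracket, by
\begin{equation}\label{DQ}
D_Qu=\frac{\delta Q}{\delta\theta},\qquad D_Q\theta=(-1)^q\frac{\delta Q}{\delta u},\qquad \Big[Q,\int g\Big]=\int D_Qg.
\end{equation}
Odd derivatives act from the left. The bracket is graded symmetric, and $[D_Q,D_R]=\pm D_{[Q,R]}$.

We identify $K$ with the vector field $\int K\cdot\theta$, so that
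$$D_Ku=K,\qquad D_K\theta=-K'^*\theta.$$
We call $Q$ \emph{invariant} if $[K,Q]=0$. In that case $D_Q$ commutes with $D_K$. Invariant $0$-vectors are conserved functionals, and invariant $1$-vectors are symmetries. A skew-adjoint operator $\cP$ corresponds to the bivector $P=\frac12\int\theta\cdot\cP\theta$, which is Poisson if $[P,P]=0$. The equation $K=\cP\,\delta H/\delta u$ reads $K=-[P,H]$. If it holds with $P$ Poisson, then $P$ and $H$ are invariant.

\paragraph{Slow variables.}
We regard $w=(\sigma,\mu)$ as $N$ functions of $x$, with $k=\sigma_x$, and we introduce odd variables $\xi_1,\dots,\xi_N$ dual to them. Let $\cW$ be the algebra of series $f=\sum_{d\ge0}f_d$ of the following kind. Each $f_d$ is a polynomial in $U_{(s)}$, $s\ge1$, and $\xi_{(s)}$, $s\geq0$, with coefficients in $C^\infty(\mathbb T^m\times\cU)$. It is homogeneous of degree $d$, where $\deg U_{(s)}=\deg\xi_{(s)}=s$. The number of odd factors is bounded.

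The degree counts the powers of $\eps$ produced by the substitution $X=\eps x$, so we write $O(\eps^d)$ for terms of degree at least $d$. Let $\cS\subset\cW$ be the subalgebra of series independent of $\sigma$.

A \emph{slow field} is a derivation of $\cW$ of the form
$$Z=Z^\alpha\frac{\p}{\p\sigma^\alpha}+\sum_{s\ge0}\left(\p^{s+1}Z^\alpha\frac{\p}{\p k^\alpha_{(s)}}+\p^sZ^j\frac{\p}{\p\mu^j_{(s)}}+\p^sZ_a\frac{\p}{\p\xi_{a,(s)}}\right),$$
with components $Zw^a=Z^a$ and $Z\xi_a=Z_a$ in $\cS$. The total derivative $\p$ is itself the slow field with components $k,\mu_x,\xi_x$. On $\cW$ it equals $k\cdot\p_\sigma$ plus an operator of degree one. Slow fields do not lower the degree, are closed under commutators, and commute with $\p$ and with the average $\av\cdot:\cW\to\cS$.

An element of $\cW^n$ is called $F$-valued if the coefficient of each monomial lies in $F$, and similarly for $E$, $E^*$, $F^*$. Smooth functions of series are defined by Taylor expansion at the part of degree zero.

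\begin{definition}
A \emph{modulation} consists of $\Psi=\Psi_0+O(\eps)\in\cW^n$ and of components $Y^a\in\cS$ of a slow field $Y$, all independent of $\xi$, such that
\begin{equation}\label{mod}
Y\Psi=K(\Psi,\p\Psi,\dots),\qquad Y^\alpha=\omega^\alpha+O(\eps),\qquad Y^j=O(\eps).
\end{equation}
Its \emph{deformed Whitham system} is
\begin{equation}\label{whit}
k^\alpha_t=\p Y^\alpha,\qquad\mu^j_t=Y^j.
\end{equation}
\end{definition}

Equation \eqref{mod} says that $u=\Psi$ solves \eqref{pde} whenever $w_t=Yw$. With $\sigma=S(X,T)/\eps$ this is the nonlinear WKB expansion, and \eqref{whit} takes the form \eqref{dw}. The next statement is known \cite{Lu,M06a}; we include its short proof.

\begin{proposition}
Modulations exist.
\end{proposition}

\begin{proof}
In degree zero \eqref{mod} is \eqref{wave}. In degree $d\geq1$ it reads
$$L\Psi_d-e_aY^a_d=r_d,$$
where $r_d$ is determined by the terms of lower degree. The $E$-component determines $Y^a_d$, and the $F$-component determines an $F$-valued $\Psi_d$.
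\end{proof}

Other normalizations of $\Psi_d$ are possible. In what follows $(\Psi,Y)$ is \emph{any} modulation.

For a slow field $Z$ we have $Z\Psi=\ell(Zw)$, where $\ell(v)=\sum_s\ell_{a,s}\,\p^sv^a$ is the linearization of $\Psi$. The wave numbers contribute to $Z\Psi$ only through derivatives of $Z^\alpha$. Hence, for $v\in\cS^N$,
\begin{equation}\label{lead}
v=O(\eps^d)\quad\Longrightarrow\quad\ell(v)=e_av^a+O(\eps^{d+1}).
\end{equation}
The averaged adjoint $\ell^\dagger:\cW^n\to\cS^N$ is defined by $\ell^\dagger(f)_a=\sum_s(-\p)^s\av{f\cdot\ell_{a,s}}$. It satisfies
\begin{equation}\label{adj}
\int\av{f\cdot\ell(v)}=\int\ell^\dagger(f)_av^a,\qquad\ell^\dagger(f)_a=\av{e_a\cdot f}+O(\eps^{d+1})\quad\text{if }f=O(\eps^d),
\end{equation}
where $\int$ now denotes the class in $\cS/\p\cS$.

We are going to extend $Y$ to the odd variables, with $Y\xi_a=-J^b_a\xi_b+O(\eps)$. The part of degree zero of such an extension is
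\begin{equation}\label{Y0}
\omega\cdot\p_\sigma+\cN,\qquad\cN=-\sum_{s\ge0}\p^s(J^b_a\xi_b)\frac{\p}{\p\xi_{a,(s)}}.
\end{equation}

\begin{lemma}\label{inv}
The operator $L-\cN$ is bijective on the $F$-valued elements of each degree. The operator $L^*+\cN$ is bijective on the $F^*$-valued ones.
\end{lemma}

\begin{proof}
The operator $\cN$ sends each monomial to a combination of monomials with coefficients depending only on $U$. It therefore commutes with $L$ and $L^*$, and preserves $F$- and $F^*$-valued elements. It maps the $\xi_{j,(s)}$ to combinations of the $\xi_{\alpha,(s')}$ and kills the latter. So $\cN^{q+1}=0$ on elements with $q$ odd factors, and a finite Neumann series gives the inverses.
\end{proof}

\begin{proposition}\label{dual}
There are $\Theta=\chi^a\xi_a+O(\eps)\in\cW^n$ and $Y\xi_a=-J^b_a\xi_b+O(\eps)\in\cS$, all linear in $\xi$ and its derivatives, such that
\begin{equation}\label{Theta}
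\ell^\dagger(\Theta)=\xi,\qquad Y\Theta=-K'^*\Theta,
\end{equation}
where the coefficients of $K'^*$ are evaluated at $\Psi$. They are unique.
\end{proposition}

\begin{proof}
In degree zero the equations hold by \eqref{adj} and \eqref{Lchi}. In degree $d\geq1$, by \eqref{adj} and \eqref{Y0}, they read
$$\av{e_a\cdot\Theta_d}=r_{a,d},\qquad(L^*+\cN)\Theta_d+\chi^a(Y\xi_a)_d=r'_d,$$
with right hand sides determined by the terms of lower degree. The first equation fixes the $E^*$-component of $\Theta_d$. By Lemma \ref{inv}, the $F^*$-component of the second fixes the rest of $\Theta_d$. The $E^*$-component of the second then fixes $(Y\xi_a)_d$.
\end{proof}

We call $\Theta$ the \emph{dual wave}. We also view it as a differential operator, writing $\Theta(\zeta)$ for the result of substituting $\zeta\in\cS^N$ for $\xi$. Then
\begin{equation}\label{lead2}
\zeta=O(\eps^d)\quad\Longrightarrow\quad\Theta(\zeta)=\chi^a\zeta_a+O(\eps^{d+1}).
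\end{equation}

\section{Averaging of invariant multivectors}\label{s4}

Let $\iota:\cA\to\cW$ be the substitution $u\mapsto\Psi$, $\theta\mapsto\Theta$, extended so as to commute with $\p$. Equations \eqref{mod} and \eqref{Theta} say that
\begin{equation}\label{intertw}
\iota\,D_K=Y\iota.
\end{equation}
For $f\in\cA$ put $\bar f=\av{\iota f}\in\cS$. Since $\overline{\p f}=\p\bar f$, every local multivector $Q=\int f$ has a well defined \emph{average} $\bar Q=\int\bar f$.

The first step is to show that the flow of an invariant multivector is tangent to the modulated waves.

\begin{proposition}\label{tangent}
For each invariant $q$-vector $Q$ there is a unique slow field $V$ with $\iota\,D_Q=V\iota$.
\end{proposition}

\begin{proof}
Let $V$ be a slow field which, like $D_Q$, changes the number of odd factors by $q-1$. Put $\Delta=\iota D_Q-V\iota$. This is a derivation along $\iota$ that commutes with $\p$, so it is determined by $\Delta u$ and $\Delta\theta$.

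We have $\Delta u=\iota(D_Qu)-\ell(Vw)$. By \eqref{lead} there is a unique choice of $Vw$, made degree by degree, for which $\Delta u$ is $F$-valued. Once $Vw$ is fixed, $V\Theta$ equals $\Theta(V\xi)$ plus known terms. By \eqref{lead2} there is then a unique choice of $V\xi$ for which $\Delta\theta$ is $F^*$-valued. This proves uniqueness. It remains to show that $\Delta=0$ for this choice of $V$.

Let $C=[Y,V]$, which is a slow field. From \eqref{intertw} and $[D_K,D_Q]=0$ we get
\begin{equation}\label{defect}
Y\Delta-\Delta D_K=\iota[D_K,D_Q]-C\iota=-C\iota.
\end{equation}
Applied to $u$, this gives
$$Y(\Delta u)-K'(\Delta u)=-\ell(Cw).$$
Suppose that $\Delta u$ and $Cw$ are not both zero, and let $d$ be the lowest degree occurring in either. By \eqref{Y0} and \eqref{lead}, the part of degree $d$ of the last equation is
$$(L-\cN)(\Delta u)_d=e_a(Cw^a)_d.$$
The left hand side is $F$-valued and the right hand side is $E$-valued, so both vanish. By Lemma \ref{inv} and the independence of the $e_a$, we get $(\Delta u)_d=0$ and $(Cw)_d=0$, a contradiction. Hence $\Delta u=0$ and $Cw=0$.

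Taking this into account, \eqref{defect} applied to $\theta$ becomes
$$Y(\Delta\theta)+K'^*(\Delta\theta)=-\Theta(C\xi).$$
If $d$ is the lowest degree occurring in $\Delta\theta$ or $C\xi$, then
$$(L^*+\cN)(\Delta\theta)_d=-\chi^a(C\xi_a)_d.$$
The two sides are $F^*$-valued and $E^*$-valued respectively, and we reach the same contradiction. Thus $\Delta\theta=0$.
\end{proof}

The second step identifies $V$. For $R\in\cS/\p\cS$, let $D_R$ be the slow field given by \eqref{DQ} with $(w,\xi)$ in place of $(u,\theta)$, where
$$\frac{\delta}{\delta\sigma^\alpha}=-\p\,\frac{\delta}{\delta k^\alpha}.$$
The last formula in \eqref{DQ} then defines a bracket on $\cS/\p\cS$.

\begin{proposition}\label{ham}
The slow field of Proposition \ref{tangent} is $V=D_{\bar Q}$.
\end{proposition}

\begin{proof}
Adjoin to $\cS$ and $\cW$ free even variables $v^a$ and free odd variables $\zeta_a$, with all their derivatives, independent of $\sigma$. Let $V$ act on them by zero. Let $Z$ be the even slow field with $Zw=v$, $Z\xi=\zeta$, also acting by zero on the new variables.

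For every slow field $B$, equations \eqref{adj} and \eqref{Theta} give
\begin{equation}\label{liou}
\int\av{\Theta\cdot B\Psi}=\int\xi_a\,Bw^a.
\end{equation}
Call this common value $\lambda(B)$. We compute
$$Z\lambda(V)-(-1)^{q-1}V\lambda(Z)-\lambda([Z,V])$$
from each side of \eqref{liou}, using that $V$ has parity $q-1$. The terms containing $ZV$ or $VZ$ cancel, and we are left with
\begin{equation}\label{sympl}
\int\av{Z\Theta\cdot V\Psi+(-1)^qZ\Psi\cdot V\Theta}=\int\big(\zeta_a\,Vw^a+(-1)^qv^a\,V\xi_a\big).
\end{equation}

By Proposition \ref{tangent}, $V\Psi=\iota(\delta Q/\delta\theta)$ and $(-1)^qV\Theta=\iota(\delta Q/\delta u)$. By the chain rule and integration by parts, the left hand side of \eqref{sympl} is therefore
$$Z\bar Q=\int\Big(\zeta_a\frac{\delta\bar Q}{\delta\xi_a}+v^a\frac{\delta\bar Q}{\delta w^a}\Big).$$
Since $v$ and $\zeta$ are free, $Vw=\delta\bar Q/\delta\xi$ and $V\xi=(-1)^q\delta\bar Q/\delta w$.
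\end{proof}

Finally we pass from the phases to the wave numbers. Let $\eta_a$ be odd variables dual to $U=(k,\mu)$. Let $\rho$ be the substitution on $\cS$ that commutes with $\p$, fixes $U$, and sends
$$\xi_\alpha\mapsto-\p\eta_\alpha,\qquad\xi_j\mapsto\eta_j.$$
We define
$$\widehat Q=\rho(\bar Q).$$
This is a formal local multivector in the variables $U$, in the sense of \cite{DZ}. Combining Propositions \ref{tangent} and \ref{ham}, we obtain our main result.

\begin{theorem}\label{main}
Fix a regular family of waves of \eqref{pde} and a modulation of it. The linear map $Q\mapsto\widehat Q$ sends $K$ to the deformed Whitham system \eqref{whit}. If $Q$ is an invariant local multivector and $R$ is any local multivector, then
$$\widehat{[Q,R]}=[\widehat Q,\widehat R].$$
\end{theorem}

\begin{proof}
By \eqref{mod} and \eqref{liou}, $\bar K=\int\av{\Theta\cdot Y\Psi}=\int\xi_aY^a$. Hence
$$\widehat K=\int\big(\eta_\alpha\,\p Y^\alpha+\eta_jY^j\big),$$
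which is \eqref{whit}. Next, if $R=\int g$, the two propositions give
$$\overline{[Q,R]}=\int\av{\iota D_Qg}=\int\av{D_{\bar Q}\,\iota g}=\int D_{\bar Q}\,\bar g=[\bar Q,\bar R].$$

It remains to check that $\rho$ preserves brackets. For a $q$-vector $G\in\cS/\p\cS$ we have
$$D_{\rho G}k^\alpha=\frac{\delta(\rho G)}{\delta\eta_\alpha}=\p\,\rho\Big(\frac{\delta G}{\delta\xi_\alpha}\Big)=\rho(D_Gk^\alpha),$$
$$D_{\rho G}(-\p\eta_\alpha)=-(-1)^q\,\p\,\frac{\delta(\rho G)}{\delta k^\alpha}=\rho(D_G\xi_\alpha).$$
The corresponding identities for $\mu^j$ and $\xi_j$ are immediate. So $D_{\rho G}\,\rho=\rho\,D_G$ on $\cS$, and the claim follows from \eqref{DQ}.
\end{proof}

\section{Deformations of averaged Poisson brackets and pencils}\label{s5}

Recall that a pair $P_1,P_2$ of compatible Poisson bivectors is \emph{exact} if there is a vector field $e$ with $[e,P_2]=P_1$ and $[e,P_1]=0$. Theorem \ref{main} has the following consequences.

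\begin{theorem}\label{summary}
For a regular family of waves of \eqref{pde}, the following statements hold to all orders in $\eps$.
\begin{enumerate}
\item If \eqref{pde} is Hamiltonian with local Poisson bivector $P$ and local Hamiltonian $H$, then $\widehat P$ is Poisson. The deformed Whitham system is Hamiltonian with bivector $\widehat P$ and Hamiltonian $\widehat H$.
\item If \eqref{pde} is Hamiltonian for two compatible local Poisson bivectors $P_1,P_2$, then $\widehat P_1,\widehat P_2$ are compatible. A Lenard--Magri relation $[P_1,H_{l+1}]=[P_2,H_l]$ implies $[\widehat P_1,\widehat H_{l+1}]=[\widehat P_2,\widehat H_l]$. If the pair $P_1,P_2$ is exact with a local vector field $e$, then the pair $\widehat P_1,\widehat P_2$ is exact with the vector field $\widehat e$.
\item Commuting symmetries of \eqref{pde} give commuting symmetries of \eqref{whit}. Conserved functionals give conserved functionals, and involutivity with respect to an invariant bracket is preserved.
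\end{enumerate}
\end{theorem}

\begin{proof}
Each property is expressed by identities between Schouten brackets in which one argument is invariant. For instance, in 1 they are $[P,P]=0$ and $K=-[P,H]$. In 2 the invariant argument is $P_1$ or $P_2$, so $e$ need not be a symmetry. Apply Theorem \ref{main} to these identities.
\end{proof}

We now compute the leading term of $\widehat P$. The procedure of Dubrovin and Novikov starts from conserved densities $h^\nu$ whose integrals are in involution. Their brackets are written as finite sums
\begin{equation}\label{B}
\{h^\nu(x),h^\kappa(y)\}=\sum_{s\ge0}B_s^{\nu\kappa}(u,u_x,\dots)\,\delta^{(s)}(x-y),\qquad B_0^{\nu\kappa}=\p\,C^{\nu\kappa},
\end{equation}
where the last equation expresses involutivity. Their averaged bracket is given by the first two terms on the right hand side of \eqref{DNf} below. Here $\delta^{(s)}$ is given degree $s$.

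\begin{theorem}\label{DN}
Let $P$ be an invariant Poisson bivector, and let $h^\nu$ be conserved densities satisfying \eqref{B}. Then
\begin{equation}\label{DNf}
\{\bar h^\nu(x),\bar h^\kappa(y)\}_{\widehat P}=\av{B_1^{\nu\kappa}}_0\,\delta'(x-y)+\big(\p\av{C^{\nu\kappa}}_0\big)\,\delta(x-y)+O(\eps^2).
\end{equation}
In particular, suppose that $\av{h^1}_0,\dots,\av{h^N}_0$ are coordinates on $\cU$. Then the Miura transformation $U\mapsto(\bar h^1,\dots,\bar h^N)$ turns $\widehat P$ into a deformation of the Dubrovin--Novikov bracket.
\end{theorem}

\begin{proof}
Let $\cP$ be the operator of $P$, with coefficients evaluated at $\Psi$, and let $\bar\cP$ be the operator of $\bar P$. The identity $\iota(D_Pu)=D_{\bar P}\Psi$ of Propositions \ref{tangent} and \ref{ham} is an identity of operators:
\begin{equation}\label{PT}
\cP\,\Theta(\zeta)=\ell(\bar\cP\zeta).
\end{equation}

Adjoin two free even variables $\phi_1,\phi_2$ of degree zero, independent of $\sigma$, with their derivatives. Put $h_1=h^\nu$, $h_2=h^\kappa$, and for $i=1,2$ (no summation) let
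$$A_i=\iota\Big(\frac{\delta}{\delta u}\int\phi_ih_i\Big),\qquad a_i=\frac{\delta}{\delta w}\int\phi_i\bar h_i.$$
The chain rule gives $\ell^\dagger A_i=a_i$. Hence, by \eqref{Theta},
$$A_i=\Theta(a_i)+A_i^\perp,\qquad\ell^\dagger A_i^\perp=0.$$

The part of degree zero of $A_i$ is $\phi_ig_i$, with $g_i$ as in \eqref{cosym}, so it is $E^*$-valued. By \eqref{lead2} the same is true of $A_i^\perp$. On the other hand, $\ell^\dagger A_i^\perp=0$ and \eqref{adj} show that this part of $A_i^\perp$ is $F^*$-valued. Therefore $A_i^\perp=O(\eps)$.

Now expand $\int\av{A_1\cdot\cP A_2}$. The mixed terms vanish by \eqref{PT}, \eqref{adj} and the skew-adjointness of $\cP$. We obtain
$$\int\av{A_1\cdot\cP A_2}=\int a_1\cdot\bar\cP a_2+\int\av{A_1^\perp\cdot\cP A_2^\perp}=\int a_1\cdot\bar\cP a_2+O(\eps^2).$$
The first term on the right is the $\widehat P$-bracket of $\int\phi_1\bar h_1$ and $\int\phi_2\bar h_2$. By \eqref{B}, the left hand side equals
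$$\int\phi_1\sum_s\overline{B_s^{\nu\kappa}}\,\p^s\phi_2=\int\phi_1\Big(\av{B_1^{\nu\kappa}}_0\,\p\phi_2+\big(\p\av{C^{\nu\kappa}}_0\big)\phi_2\Big)+O(\eps^2).$$
As $\phi_1,\phi_2$ are free, this proves \eqref{DNf}.
\end{proof}

By the definition of $\rho$, every bracket involving a wave number is $O(\eps)$. So $\widehat P$ has no term of degree zero also when the wave numbers, together with $N-m$ of the $\av{h^\nu}_0$, are coordinates on $\cU$. In either case its leading term is of hydrodynamic type.

A formal local Poisson bracket whose leading term is of hydrodynamic type, with nondegenerate metric, is locally Miura equivalent to that leading term \cite{G,DMS,DZ}. The latter is constant in flat coordinates \cite{DN1}. Combining this with Theorem \ref{summary} we get the following

\begin{corollary}\label{darboux}
Suppose that \eqref{pde} is Hamiltonian with respect to $P$, and that the leading term of $\widehat P$ is of hydrodynamic type with nondegenerate metric. Then, locally in $\cU$, a Miura transformation brings the deformed Whitham system to the form
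$$v^a_t=g^{ab}\,\p\,\frac{\delta\widehat H}{\delta v^b},$$
with a constant nondegenerate symmetric matrix $g^{ab}$.
\end{corollary}

\paragraph{Generalized KdV.}
Let $f=G'$ be any smooth function and consider
$$u_t+u_{xxx}+f(u)_x=0,\qquad\cP=\p,\qquad H=\int\Big(\frac{u_x^2}2-G(u)\Big)dx.$$
The periodic waves $u=\psi(x-ct)$ are solutions of
$$\frac{\psi'^2}2+G(\psi)-\frac c2\psi^2-a\psi=b.$$
They depend on the three parameters $(a,b,c)$, and $\omega=-ck$. Put $M=\av u_0$ and $\mathsf J=\av{u^2/2}_0$. Assume that
\begin{equation}\label{gk}
(k,M,\mathsf J)\ \text{are coordinates on the family, and}\quad\Big(\frac{\p c}{\p M},\frac{\p c}{\p\mathsf J}\Big)\neq0.
\end{equation}
This holds for all waves of small amplitude near a constant $u_0$ with $f''(u_0)\ne0$. Indeed, near the harmonic limit $k$, $M$ and $\mathsf J-M^2/2$ are coordinates, and $c=f'(M)-k^2+O(\mathsf J-M^2/2)$.

The solutions on the line of the third order equation $Lv=0$ are spanned by $\psi'$, $\p_a\psi$ and $\p_b\psi$. A combination of them has the period of the wave only if the corresponding variation of $(a,b)$ annihilates $dk$. In that case it lies in $E(U)$. By Proposition \ref{test}, with the densities $u$ and $u^2/2$, the family is regular.

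We apply Theorem \ref{DN} to the same two densities. Their integrals generate the zero flow and the $x$-translation. By the uniqueness in Proposition \ref{tangent}, the corresponding slow fields are $0$ and $\p$, whose $\sigma$-components are $0$ and $k$. This gives the brackets with the wave number, while $\{k(x),k(y)\}=O(\eps^2)$. In the variables $(k,M,\mathsf J)$ the operator of $\widehat P$ is therefore
$$\begin{pmatrix}0&0&\p\circ k\\0&\p&\p\circ M\\k\,\p&M\,\p&2\mathsf J\,\p+\mathsf J_x\end{pmatrix}+O(\eps^2).$$
The determinant of its metric is $-k^2\ne0$, and $k$, $M$, $I=(\mathsf J-M^2/2)/k$ are flat coordinates. By Corollary \ref{darboux}, for every $f$ and every family satisfying \eqref{gk}, a Miura transformation brings the modulation equations, to all orders, to the form
$$k_t=\p\,\frac{\delta\widehat H}{\delta I},\qquad I_t=\p\,\frac{\delta\widehat H}{\delta k},\qquad M_t=\p\,\frac{\delta\widehat H}{\delta M}.$$

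\paragraph{KdV.}
For $f=u^2/2$ the equation is Hamiltonian for the compatible operators
$$\cP_1=\p,\qquad\cP_2=\p^3+\frac23u\,\p+\frac13u_x.$$
They form an exact pair, with $e=\frac32\,\p/\p u$. By Theorem \ref{summary}, on any family of cnoidal waves satisfying \eqref{gk} the averages $\widehat P_1$ and $\widehat P_2$ form an \emph{exact Poisson pencil} to all orders. The KdV hierarchy averages to a hierarchy of commuting flows, Hamiltonian for both brackets.

\section{Conclusions}\label{s6}

We have shown that averaging over a regular family of waves can be carried out to all orders by a single linear map, which respects the Schouten bracket with invariant multivectors. The deformed Whitham system is therefore Hamiltonian, or bi-Hamiltonian, whenever the original system is. The only analytic input is the solvability of the linearized equation and of its adjoint, and the brackets themselves are never inverted.

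Our results concern formal series, and we make no claim about their convergence. For several phases they apply to Taylor expansions at a wave where Definition \ref{reg} holds, and the behaviour at resonances remains to be understood. It would also be worthwhile to extend the averaging map to weakly nonlocal brackets and to lattice equations.

\end{document}
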